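\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{microtype}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\title{The Coven--Meyerowitz condition T2\\through a multiplicity count modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the recent theorem that the Coven--Meyerowitz condition T2 holds for every finite tile of the integers. The proof rests on one lemma. Take a tiling of period $qM$, where $q$ is a power of a prime $p\nmid M$. Multiply each factor by a polynomial that supplies its missing zeros at the nontrivial $q$th roots of unity, and split both products by the residues of their exponents modulo $q$. A count of multiplicities in $\F_p[X]$ shows that every piece of the first product tiles $\Z_M$ with every piece of the second. Condition T2 follows by induction on the number of primes.
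\end{abstract}

\section{Introduction}
Call a finite set $A\subseteq\Z$ a \emph{tile} if, for some $C\subseteq\Z$, the translates $A+c$ with $c\in C$ partition $\Z$. We always translate $A$ so that $\min A=0$, and we identify it with its mask polynomial $A(X)=\sum_{a\in A}X^a$.

For any nonzero $A\in\Z[X]$, let $S_A$ be the set of prime powers $s>1$ for which the cyclotomic polynomial $\Phi_s$ divides $A$. Coven and Meyerowitz~\cite{CM} introduced the conditions
\begin{align*}
 \mathrm{(T1)}\quad & A(1)=\prod_{s\in S_A}\Phi_s(1),\\
 \mathrm{(T2)}\quad & \Phi_{s_1\cdots s_k}\mid A
 \quad\text{whenever $k\ge1$ and $s_1,\ldots,s_k\in S_A$ are powers of distinct primes}.
\end{align*}
Our purpose is to give a simpler proof of the main theorem of Prajapati~\cite{Prajapati}.

\begin{theorem}\label{thm:integer}
Condition T2 holds for every tile $A\subseteq\Z$.
\end{theorem}

Tiles of prime-power size were described by Newman~\cite{Newman}. Coven and Meyerowitz obtained Theorem~\ref{thm:integer} when at most two primes divide $|A|$~\cite[Theorem~B2]{CM}, and the general case became known as the Coven--Meyerowitz conjecture. It was the missing implication in the following characterization.

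\begin{corollary}\label{cor:characterization}
The tiles are exactly the nonempty finite sets of integers that satisfy T1 and T2.
\end{corollary}
\begin{proof}
A set satisfying both conditions is a tile~\cite[Theorem~A]{CM}. A tile satisfies T1 by~\cite[Theorem~B1]{CM} and T2 by Theorem~\ref{thm:integer}.
\end{proof}

\paragraph{Earlier proofs and related work.}
\L aba and Londner proved T2 for tilings of period $(p_1p_2p_3)^2$, with $p_1,p_2,p_3$ distinct primes~\cite{LLOdd,LLEven}. Their tools include the subgroup and slab reductions, which lower the period under additional hypotheses on the tiling~\cite[Section~6]{LLMethods}.

The work closest to ours is~\cite{Prajapati}. There both factors are split by residues modulo $p$, and the period drops from $N$ to $N/p$. Irreducibility over cyclotomic fields shows that the pairwise products of suitably shifted pieces form Boolean row and column stripes. Convolution minors, descent to a coprime quotient, and the Frobenius identity then align the stripes. This produces a family of smaller tilings indexed by phase vectors, from which the zeros of the two factors are recovered by two separate case analyses. That proof comes with a Lean formalization; the one below has not been formalized.

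A proof by Li et al.~\cite{Li} is reported in~\cite{KMMS,SongWang}. We have not had access to that preprint, so we cannot compare our argument with it or rule out an overlap.

\paragraph{Mechanism of the proof.}
Write the period as $qM$, where $q$ is a power of $p$ and $p\nmid M$. We remove all of $q$ in one step. The two factors are first enlarged to polynomials $U$ and $V$ whose exponents are equidistributed modulo $q$. Over $\F_p$, each irreducible factor $f$ of $1+X+\cdots+X^{M-1}$ then divides $UV$ at least $2q-1$ times, so it divides $U$ or $V$ at least $q$ times. Since $f^q=f(X^q)$, this divisibility survives splitting the exponents modulo $q$. The pieces therefore satisfy the tiling identity of period $M$ modulo $p$, and nonnegativity makes the identity exact.

This count, Lemma~\ref{lem:fibers}, replaces the field extensions, stripes, minors, descent, and phase vectors of~\cite{Prajapati}. It treats the two factors alike and all powers of $p$ alike, so the final inductive step has no cases.

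Several ingredients are borrowed. Splitting both factors by residues and studying all pairwise products on the part of the group prime to $p$ is the plan of~\cite{Prajapati}. The multipliers that produce $U$ and $V$ are the $p$-parts of the standard complements from the proof of~\cite[Theorem~A]{CM}; see also~\cite[Proposition~3.4]{LLMethods}. Proving a tiling identity modulo $p$ by Frobenius and lifting it by nonnegativity is how Coven and Meyerowitz prove Tijdeman's dilation theorem~\cite{Tijdeman}; see~\cite[Lemma~3.1]{CM}. Multiplicities of cyclotomic factors modulo a prime are used for a different purpose in~\cite[Lemma~4.1]{KMMS}. Lemmas~\ref{lem:allocation} and~\ref{lem:period} are classical. We include their proofs, so that Theorem~\ref{thm:integer} depends on no cited result about tilings.

\section{Tiling pairs and prime-power zeros}
Put
\[
 J_N(X)=1+X+\cdots+X^{N-1}=\prod_{d\mid N,\ d>1}\Phi_d(X).
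\]
Each $\Phi_d$ is monic and irreducible over $\Q$. Hence it divides $F$ in $\Z[X]$ if and only if $F$ vanishes at one, or equivalently every, complex root of unity of order $d$. For a prime $p$ and $e\ge1$, the polynomial $\Phi_{p^e}(X)=J_p(X^{p^{e-1}})$ has nonnegative coefficients and takes the value $p$ at $1$.

A \emph{tiling pair of period $N$} is a pair $(A,B)$ of polynomials with nonnegative integer coefficients such that
\begin{equation}\label{eq:tiling}
 AB\equiv J_N\pmod{X^N-1}.
\end{equation}
No bound is placed on the degrees. Since $X^N-1=(X-1)J_N$, the congruence says that
\begin{equation}\label{eq:W}
 AB=J_NW\qquad\text{for some }W\in\Z[X]\text{ with }W(1)=1.
\end{equation}

\begin{lemma}[{Allocation; cf.~\cite[Lemma~2.1]{CM}}]\label{lem:allocation}
If $(A,B)$ is a tiling pair of period $N$, then $S_A$ and $S_B$ are disjoint, and their union is the set of prime powers $s>1$ dividing $N$.
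\end{lemma}
\begin{proof}
Let $s>1$ be a prime power. As $\Phi_s(1)$ is prime and $W(1)=1$, we have $\Phi_s\nmid W$. So $\Phi_s$ has the same multiplicity in $AB$ as in $J_N$, namely one if $s\mid N$ and zero otherwise.
\end{proof}

\section{Enlarged factors and their fibers}\label{sec:fibers}
Let $(A,B)$ be a tiling pair of period $N$, and let $p$ be a prime divisor of $N$. Write $N=qM$, where $q$ is a power of $p$ and $p\nmid M$, and set
\[
 P=\prod_{s\in S_A,\ s\mid q}\Phi_s,\qquad
 Q=\prod_{s\in S_B,\ s\mid q}\Phi_s.
\]
Then $PQ=J_q$ by Lemma~\ref{lem:allocation}. Define the enlarged factors $U,V$ and their \emph{fibers} $U_i,V_j$ by sorting exponents modulo $q$:
\begin{equation}\label{eq:fibers}
\begin{aligned}
 U(X)&=A(X)\,Q(X^M)=\sum_{i=0}^{q-1}X^iU_i(X^q),\\
 V(X)&=B(X)\,P(X^M)=\sum_{j=0}^{q-1}X^jV_j(X^q).
\end{aligned}
\end{equation}
All these polynomials have nonnegative integer coefficients. From~\eqref{eq:W} and the identity $J_N(X)=J_M(X)J_q(X^M)$ we get
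\begin{equation}\label{eq:product}
 U(X)V(X)=W(X)\,J_M(X)\,J_q(X^M)^2.
\end{equation}

\begin{lemma}[Fiber tilings]\label{lem:fibers}
For all $i$ and $j$, the pair $(U_i,V_j)$ is a tiling pair of period $M$.
\end{lemma}
\begin{proof}
\emph{Values at $1$.} Let $\omega$ be a root of unity of order $s>1$, where $s\mid q$. Then $\omega^M$ also has order $s$. We have $A(\omega)=0$ if $s\in S_A$, and $Q(\omega^M)=0$ if $s\in S_B$. In either case $0=U(\omega)=\sum_iU_i(1)\omega^i$. The polynomial $\sum_iU_i(1)X^i$, of degree less than $q$, is therefore a constant multiple of $J_q$. Thus $U_i(1)=U(1)/q$, and by symmetry $V_j(1)=V(1)/q$. Now~\eqref{eq:product} gives
\begin{equation}\label{eq:mass}
 U_i(1)V_j(1)=M.
\end{equation}

\emph{Multiplicities modulo $p$.} In this paragraph we work in $\F_p[X]$. There
\[
 J_q(X^M)=\frac{X^{qM}-1}{X^M-1}=(X^M-1)^{q-1},
\]
so~\eqref{eq:product} shows that $J_M^{2q-1}$ divides $UV$. Let $f$ be an irreducible factor of $J_M$. Then $f^q$ divides $U$ or $V$; by symmetry, suppose that $U=f^qG$. Write $G=\sum_{i=0}^{q-1}X^iG_i(X^q)$. Since $f^q=f(X^q)$, comparing exponents modulo $q$ gives $U_i=fG_i$ for every $i$. Hence each irreducible factor of $J_M$ divides $U_iV_j$. As $p\nmid M$, the polynomial $X^M-1$ is squarefree, and so is $J_M$. It follows that $J_M$ divides $U_iV_j$ in $\F_p[X]$.

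\emph{Nonnegativity.} Let $R\in\Z[X]$ be the remainder of $U_iV_j$ modulo $X^M-1$, obtained by reducing exponents modulo $M$. Its $M$ coefficients are nonnegative, and their sum is $M$ by~\eqref{eq:mass}. By the previous paragraph, $R\equiv cJ_M\pmod p$ for some integer $c$. Setting $X=1$ gives $M\equiv cM$, so $c\equiv1\pmod p$. Every coefficient of $R$ is thus at least $1$. Their sum is $M$, so $R=J_M$.
\end{proof}

Nonnegativity cannot be dropped: $A=\Phi_2\Phi_3$ and $B=\Phi_6=1-X+X^2$ have product $J_6$, yet $A$ fails T2.

\section{Induction on the number of primes}
\begin{theorem}\label{thm:cyclic}
If $(A,B)$ is a tiling pair of any period $N$, then $A$ satisfies T2.
\end{theorem}
\begin{proof}
Let $s_1,\ldots,s_k\in S_A$ be powers of distinct primes. We prove $\Phi_{s_1\cdots s_k}\mid A$ by induction on $k$, for all tiling pairs at once. For $k=1$ this is the definition of $S_A$. Let $k\ge2$, and apply Section~\ref{sec:fibers} to the prime $p$ dividing $s_1$. By Lemma~\ref{lem:allocation}, $s_1$ divides $q$ and $d=s_2\cdots s_k$ divides $M$.

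Let $\omega$ be a root of unity of order $s\in\{s_2,\ldots,s_k\}$. Since $s\notin S_B$, we have $V(\omega)=B(\omega)P(1)\ne0$, so $V_j(\omega^q)\ne0$ for some $j$. But $\omega^q$ has order $s$ and is a root of $J_M$. Lemma~\ref{lem:fibers} therefore forces $U_i(\omega^q)=0$ for every $i$. Thus $s_2,\ldots,s_k\in S_{U_i}$, and the induction hypothesis for the tiling pair $(U_i,V_0)$ gives $\Phi_d\mid U_i$ for every $i$.

Finally, let $\zeta$ be a root of unity of order $s_1d$. Then $\zeta^q$ has order $d$, so
\[
 A(\zeta)\,Q(\zeta^M)=\sum_{i=0}^{q-1}\zeta^iU_i(\zeta^q)=0.
\]
The order of $\zeta^M$ is $s_1\notin S_B$, so $Q(\zeta^M)\ne0$. Hence $A(\zeta)=0$.
\end{proof}

\section{From integer tiles to tiling pairs}
It remains to recall Newman's pigeonhole proof of periodicity~\cite{Newman}; see also~\cite[Lemma~1.2]{CM}.

\begin{lemma}[Periodicity]\label{lem:period}
The mask polynomial of a tile is the first member of a tiling pair.
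\end{lemma}
\begin{proof}
Let the translates of $A$ by $C$ partition $\Z$, with $\min A=0$ and $\max A=L$. Then
\[
 \sum_{a\in A}\mathbf 1_C(t-a)=1\qquad(t\in\Z).
\]
Because $0,L\in A$, these equations determine both $w_{t+1}$ and $w_{t-1}$ from the binary word $w_t=(\mathbf 1_C(t),\ldots,\mathbf 1_C(t+L))$, by rules that do not depend on $t$. Only finitely many words exist, so $w_t=w_{t+N}$ for some $t$ and some $N\ge1$. This equality propagates to all $t$, and hence $C+N=C$. With $B=C\cap\{0,\ldots,N-1\}$, each residue class modulo $N$ contains $a+b$ for exactly one pair $(a,b)\in A\times B$. This is~\eqref{eq:tiling} for $A(X)$ and $B(X)=\sum_{b\in B}X^b$.
\end{proof}

Lemma~\ref{lem:period} and Theorem~\ref{thm:cyclic} together prove Theorem~\ref{thm:integer}.

\begin{thebibliography}{99}
\bibitem{CM}
E.~M. Coven and A.~Meyerowitz,
\emph{Tiling the integers with translates of one finite set},
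J. Algebra \textbf{212} (1999), 161--174.

\bibitem{KMMS}
G.~Kiss, C.~Marshall, M.~Matolcsi, and G.~Somlai,
\emph{Nonnegative weak tilings and the Coven--Meyerowitz condition (T2)},
arXiv:2611.13593 (2026).

\bibitem{LLMethods}
I.~\L aba and I.~Londner,
\emph{Combinatorial and harmonic-analytic methods for integer tilings},
Forum Math. Pi \textbf{10} (2022), e8.

\bibitem{LLOdd}
I.~\L aba and I.~Londner,
\emph{The Coven--Meyerowitz tiling conditions for 3 odd prime factors},
Invent. Math. \textbf{232} (2023), 365--470.

\bibitem{LLEven}
I.~\L aba and I.~Londner,
\emph{The Coven--Meyerowitz tiling conditions for 3 prime factors: the even case},
arXiv:2207.11809.

\bibitem{Li}
C.~Li et al., preprint on the Coven--Meyerowitz conjecture (2026), as cited in~\cite{KMMS,SongWang}.

\bibitem{Newman}
D.~J. Newman,
\emph{Tesselation of integers},
J. Number Theory \textbf{9} (1977), 107--111.

\bibitem{Prajapati}
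J.~Prajapati,
\emph{Coven--Meyerowitz T2 necessity through coprime stripe collapse},
arXiv:2609.22280 (2026).

\bibitem{SongWang}
Z.-J. Song and W.-J. Wang,
\emph{Fuglede's conjecture holds on $\Z_{p^aq^b}$},
arXiv:2611.38476 (2026).

\bibitem{Tijdeman}
R.~Tijdeman,
\emph{Decomposition of the integers as a direct sum of two subsets},
in Number Theory (Paris, 1992--1993), London Math. Soc. Lecture Note Ser. \textbf{215}, Cambridge University Press, 1995, 261--276.
\end{thebibliography}
\end{document}
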